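\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\dist}{\textnormal{dist}}
\newcommand{\RM}{\textnormal{RM}}
\renewcommand{\Pr}{\mathbf{Pr}}

\begin{document}

\title{List decoding Reed-Muller codes\\ without higher-order Fourier analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higher-order Fourier analysis was used by Bhowmick and Lovett over prime fields, and by Bhattacharyya and Bhowmick over all finite fields, to show that the list decoding radius of a Reed-Muller code of fixed degree over a fixed field is its minimum distance. We give a short elementary proof.
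\begin{enumerate}
\item[(i)] The proof covers every finite field and every degree. It is an induction on the degree, by restriction to random hyperplanes. The only results it quotes are the minimum distance of the code and Chebyshev's inequality.
\item[(ii)] One further paragraph shows that, at radius $\eps$ below the minimum distance, the list size is polynomial in $1/\eps$.
\end{enumerate}
\end{abstract}

\section{Introduction}

Higher-order Fourier analysis studies a family of polynomials by expressing it in terms of a second family that behaves like a collection of independent random functions. One of its successes in computer science is the determination of the list decoding radius of Reed-Muller codes over fixed fields \cite{BL14,BB15}. The method rests on a large body of theory, particularly in small characteristic, and its regularity lemmas lead to very weak bounds. In this paper we prove the list decoding theorem without it.

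\subsection{List-decoding Reed-Muller codes}

Fix a finite field $\K$ with $q$ elements. The codewords of the Reed-Muller code $\RM_\K(n,d)$ are the functions $\K^n\to\K$ given by polynomials of total degree at most $d$. We denote this set by $\P_d(\K^n)$, and normalized Hamming distance by $\dist$. If $d=a(q-1)+b$ with $0\le b<q-1$, then for large $n$ the minimum distance of the code is
\[
\de_\K(d)=q^{-a}\left(1-\frac bq\right).
\]
This is strictly decreasing in $d$. The list size at radius $\rho$ is
\[
\ell_\K(n,d,\rho)=\max_{g:\K^n\to\K}\bigl|\{f\in\P_d(\K^n):\dist(f,g)\le\rho\}\bigr|.
\]
The \emph{list decoding radius} is the largest $\rho$ such that, for each $\eps>0$, the quantity $\ell_\K(n,d,\rho-\eps)$ stays bounded as $n$ grows. For $d\ge1$ it is at most $\de_\K(d)$, because the number of minimum weight codewords tends to infinity with $n$.

For $d=1$, equality was proved by Goldreich and Levin \cite{GL89} when $q=2$, and by Goldreich, Rubinfeld and Sudan \cite{GRS00} for all $q$. Gopalan, Klivans and Zuckerman \cite{GKZ08} proved it whenever $q-1$ divides $d$, and so for all binary codes. They predicted that it always holds.

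\begin{conjecture}[\cite{GKZ08}]\label{conj}
For every finite field $\K$ and every $d\ge1$, the list decoding radius of $\RM_\K(n,d)$ is $\de_\K(d)$.
\end{conjecture}

Gopalan \cite{Gop10} settled the case $d=2$, and Bhowmick and Lovett \cite{BL14} the case of prime $q$. Bhattacharyya and Bhowmick \cite{BB15} then proved the full conjecture (see also the conference version with Gupta \cite{BBG16}). Later extensions to growing prime fields \cite{BL15} and to high rank varieties \cite{GKL25} also rely on regularizing polynomials, and we know of no earlier proof of Conjecture~\ref{conj} that avoids this.

Our main contribution is an elementary proof of the theorem of Bhattacharyya and Bhowmick. Their separate results on polynomial decomposition and property testing are not treated here.

\begin{thm}[Theorem 1.1 of \cite{BB15}]\label{thm:main}
For every finite field $\K$ of order $q$, every integer $d\ge0$ and every $\eps>0$, there is a constant $c_{q,d,\eps}$ such that for all $n$,
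\[
\ell_\K(n,d,\de_\K(d)-\eps)\le c_{q,d,\eps}.
\]
In particular, Conjecture~\ref{conj} holds.
\end{thm}

The proof also gives a good dependence on $\eps$. To our knowledge, a bound of the following form was previously available only in special cases, such as $q=2$ \cite{GKZ08}.

\begin{thm}\label{thm:poly}
There is a constant $C=C(q,d)$ such that for $0<\eps\le 1$ one can take $c_{q,d,\eps}=C\eps^{-C}$.
\end{thm}

The constant $C$ that we obtain grows very quickly with $d$, and we have not tried to optimize it.

\begin{remark}[Algorithmic Implications]
The decoding algorithms noted in \cite{BB15} come from inserting Theorem~\ref{thm:main} into a reduction of \cite{GKZ08}. Their analysis therefore no longer needs higher-order Fourier analysis either.
\end{remark}

\subsection{Our Techniques}

The proof in \cite{BB15} uses a weak regularity lemma, two rounds of regularization into non-classical polynomials, the Tao--Ziegler theorem relating rank to the Gowers norm \cite{TZ12}, an equidistribution theorem on affine subspaces, and the Kaufman--Ron local characterization of degree \cite{KR06}. These tools set up a final step from \cite{BL14}: if the received word does not depend on some variable, then neither does any codeword at distance less than $\de_\K(d)$ from it. We keep only this final step, and we include its short proof (Lemma~\ref{lem:sz}).

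\subsubsection{New Ingredients}

We show that a codeword near the received word $g$ rarely has a \emph{twin} along a random hyperplane. Roughly, a twin is a second nearby codeword with the same restriction to the hyperplane.

To see why, suppose that the zero codeword has a twin $f_i$ along each of many generic hyperplanes $x_i=0$, for $1\le i\le m$. Once $x_1,\dots,x_m$ are fixed, every $f_i$ has degree at most $d-1$ in the remaining variables $y$. By induction on $d$, there are then boundedly many possibilities for it. The pigeonhole principle gives $q$ twins that satisfy $f_i=f_j$ wherever $x_i=x_j$. An explicit formula combines them into one polynomial $F(t,x,y)$ of degree at most $d$ with $F(x_i,x,y)=f_i(x,y)$. The new variable $t$ is one on which $g$ does not depend. We fix $x$ so that these $q$ coordinates run through $\K$, and Lemma~\ref{lem:sz} gives a contradiction.

Several of these ideas have earlier sources. Restricting to a random subspace and exploiting the drop in degree on its translates is the approach of \cite{GKZ08}, which builds on \cite{GL89}. Deducing agreement on a subspace from agreement on a generic part of it is standard in low-degree testing, as in \cite{RS97}. The formula for $F$ is a version of the gluing of polynomials on hyperplanes by Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{BKSSZ10}; see also \cite{HSS13}. Our addition is to glue along the hyperplanes $t=x_i$ in a space of one higher dimension, which creates the variable that Lemma~\ref{lem:sz} needs.

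\subsubsection{Bounding the list}

Since twins are rare, restriction to a random hyperplane of $\K^n$ is injective on almost all of the list, and it increases the radius only slightly. Both losses are exponentially small in $n$, so they are summable. We can therefore remove one dimension at a time until the dimension is a constant, where the list is trivially bounded. An induction on $n$ with summable losses is also the framework of \cite{BKSSZ10}.

\section{Preliminaries}

From now on we omit the subscript $\K$ from $\de$ and $\ell$. We write $[m]=\{1,\dots,m\}$, and $y=x\pm\eta$ means $|y-x|\le\eta$. For a nonempty set $S$, let $\dist_S(u,v)$ be the fraction of points of $S$ at which $u$ and $v$ differ. We often name $S$ by its equations, as in $\dist_{\lambda=t}$. A \emph{random affine map} $\K^n\to\K^r$ is a map $x\mapsto Ax+b$ in which all entries of $A$ and $b$ are uniform and independent. Its values at any two distinct points are uniform and independent.

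\subsection{Polynomials and Degrees}

Every function $\K^n\to\K$ is given by a unique \emph{reduced} polynomial, meaning one of degree less than $q$ in each variable. Neither reduction nor affine substitution increases total degree. In particular, degree makes sense on any affine subspace and does not increase under restriction. We use the classical distance bound, which holds for all $n,d\ge0$.

\begin{fact}[\cite{KLP68}]\label{fact:dist}
Distinct $u,v\in\P_d(\K^n)$ satisfy $\dist(u,v)\ge\de(d)$.
\end{fact}

\begin{fact}\label{fact:drop}
If $d\ge1$ and $f\in\P_d(\K^n)$ vanishes on a hyperplane, then $f$ has degree at most $d-1$ on every translate of that hyperplane.
\end{fact}

\begin{proof}
Choose coordinates in which the hyperplane is $x_1=0$. Then every monomial of the reduced polynomial of $f$ contains $x_1$, so fixing $x_1$ lowers its degree.
\end{proof}

The next lemma is the variant of the Schwartz-Zippel lemma due to Bhowmick and Lovett. The proof is theirs, with a shortcut in the last step.

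\begin{lem}[\cite{BL14}]\label{lem:sz}
Let $G\in\P_d(\K\times\K^n)$ and let $g:\K^n\to\K$ be arbitrary. If $\Pr_{t,y}[G(t,y)\ne g(y)]<\de(d)$, then $G$ does not depend on $t$.
\end{lem}

\begin{proof}
Otherwise the reduced polynomial of $G$ is $\sum_{j=0}^e t^jG_j(y)$, where $1\le e<q$ and $G_e$ is nonzero of degree at most $d-e$. Whenever $G_e(y)\neq0$, at most $e$ values of $t$ satisfy $G(t,y)=g(y)$. Hence
\[
\Pr_{t,y}[G(t,y)\ne g(y)]\ge\left(1-\frac eq\right)\Pr_y[G_e(y)\ne0].
\]
For distinct $c_1,\dots,c_e\in\K$, the right side is the fraction of points at which $G_e(y)\prod_{j=1}^e(t-c_j)$ is nonzero. By Fact~\ref{fact:dist} it is at least $\de(d)$, a contradiction.
\end{proof}

\subsection{Sampling by affine maps}

\begin{lem}\label{lem:sample}
Let $S\subseteq\K^n$ be a nonempty affine subspace, let $u,v:S\to\K$, and let $0<\eta<1$. Let $\Lambda:\K^n\to\K^r$ be a random affine map. Except with probability at most $2q^{2r}/(\eta^2|S|)$, for every $a\in\K^r$ the set $S_a=S\cap\Lambda^{-1}(a)$ is nonempty and
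\[
\dist_{S_a}(u,v)=\dist_S(u,v)\pm\eta.
\]
\end{lem}

\begin{proof}
For $E\subseteq S$, the count $|E\cap S_a|$ is a sum of pairwise independent indicators. It has mean $q^{-r}|E|$ and variance at most $q^{-r}|S|$. By Chebyshev's inequality,
\[
|E\cap S_a|=q^{-r}|E|\pm\eta q^{-r}|S|
\]
except with probability at most $q^r/(\eta^2|S|)$. Take a union bound over all $a$ and the two sets $E=S$ and $E=\{u\ne v\}$. The first set shows that each $S_a$ is nonempty. As $\Lambda$ is affine, each $S_a$ then has exactly $q^{-r}|S|$ points. The second set now gives the estimate.
\end{proof}

\section{New Tools}

\subsection{Gluing with an extra variable}

\begin{lem}\label{lem:glue}
Let $s\le n$ and $f_1,\dots,f_s\in\P_d(\K^n)$. Suppose that $f_i(x)=f_j(x)$ whenever $x_i=x_j$. Then there is $F\in\P_d(\K\times\K^n)$ such that $F(x_i,x)=f_i(x)$ for all $i\in[s]$ and $x\in\K^n$.
\end{lem}

\begin{proof}
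For nonempty $I\subseteq[s]$, let $x^{I\to t}$ be the point obtained from $x$ by setting all coordinates in $I$ to $t$. By hypothesis, $f_j(x^{I\to t})$ is the same for all $j\in I$. Call this value $F_I(t,x)$, and note that $F_I$ has degree at most $d$. Define
\[
F=\sum_{\emptyset\ne I\subseteq[s]}(-1)^{|I|-1}F_I.
\]
Suppose $t=x_i$. For each nonempty $I$ with $i\notin I$ we have $x^{I\to t}=x^{I\cup\{i\}\to t}$, so the terms for $I$ and $I\cup\{i\}$ cancel. The only term left is $F_{\{i\}}(x_i,x)=f_i(x)$.
\end{proof}

\subsection{Rarity of twins}

Fix $n,d\ge1$, a received word $g:\K^n\to\K$ and a radius $\rho\ge0$. Put
\[
\eta=\eta_n=q^{-n/3},\qquad\text{so that}\qquad \frac1{\eta^2q^n}=\eta.
\]

\begin{define}[Twins]
For a nonconstant affine function $\lambda:\K^n\to\K$, let
\[
\calL_\lambda=\{f\in\P_d(\K^n):\ \dist_{\lambda=t}(f,g)\le\rho+\eta\ \text{ for all }t\in\K\}.
\]
For constant $\lambda$, let $\calL_\lambda=\emptyset$. A \emph{$\lambda$-twin} of $f\in\P_d(\K^n)$ is a member of $\calL_\lambda$, other than $f$, that agrees with $f$ on the hyperplane $\lambda=0$.
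\end{define}

For a random affine function $\lambda$, Lemma~\ref{lem:sample} with $S=\K^n$ and $r=1$ gives
\begin{equation}\label{eq:stay}
\Pr_\lambda[f\notin\calL_\lambda]\le2q^2\eta\qquad\text{for every $f\in\P_d(\K^n)$ with $\dist(f,g)\le\rho$.}
\end{equation}
The following lemma is the main step of the proof.

\begin{lem}[Twins are rare]\label{lem:twins}
Let $L\ge1$ be an integer such that $\ell(n',d-1,\de(d))\le L$ for all $n'\ge0$, and put $m=qL^q$. If $\rho+2\eta<\de(d)$, then for every $f\in\P_d(\K^n)$,
\[
\Pr_\lambda[f\text{ has a $\lambda$-twin}]\le4q^2\eta^{1/m}.
\]
\end{lem}

\begin{proof}
Subtracting $f$ from $g$ and from all codewords, we may assume that $f=0$. Let $\alpha$ be the probability in question. For each $\lambda$, fix a $\lambda$-twin $f_\lambda$ of $0$ if there is one, and otherwise put $f_\lambda=0$.

Choose independent random affine functions $\lambda_1,\dots,\lambda_m$ and write $f_i=f_{\lambda_i}$. For $a\in\K^m$, define the \emph{cell} $C_a=\{\lambda_1=a_1,\dots,\lambda_m=a_m\}$. Call the tuple $(\lambda_1,\dots,\lambda_m)$ \emph{typical} if every cell is nonempty and, for all $a$ and all $i\ne j$,
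\begin{align}
\dist_{C_a}(f_i,g)&=\dist_{\lambda_i=a_i}(f_i,g)\pm\eta,\label{eq:T1}\\
\dist_{C_a}(f_i,0)&=\dist_{\lambda_i=a_i}(f_i,0)\pm\eta,\label{eq:T2}\\
\dist_{C_a}(f_i,f_j)&=\dist_{\lambda_i=a_i,\,\lambda_j=a_j}(f_i,f_j)\pm\eta.\label{eq:T3}
\end{align}

\begin{claim}\label{clm:typical}
The tuple fails to be typical with probability at most $(4q^2)^m\eta$.
\end{claim}

\begin{proof}
Consider one of the $\binom{m+2}2$ pairs from the sequence $g,0,f_1,\dots,f_m$. It involves $c\in\{0,1,2\}$ of the indices $i$. Condition on the corresponding functions $\lambda_i$. This fixes the pair, and it partitions $\K^n$ into at most $q^c$ nonempty joint level sets $S$, each of size at least $q^{n-c}$. The other $m-c$ functions still form a random affine map. Apply Lemma~\ref{lem:sample} to the pair on each $S$. The total failure probability is at most
\[
q^c\cdot\frac{2q^{2(m-c)}}{\eta^2q^{n-c}}=2q^{2m}\eta.
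\]
If no pair fails, then the pair $(g,0)$ shows that all cells are nonempty, and the other pairs give \eqref{eq:T1}--\eqref{eq:T3}. The claim follows by a union bound, since $2\binom{m+2}{2}\le4^m$ for $m\ge2$.
\end{proof}

\begin{claim}\label{clm:notwin}
If the tuple is typical, then for some $i$ the codeword $0$ has no $\lambda_i$-twin.
\end{claim}

\begin{proof}
Suppose instead that each $f_i$ is a $\lambda_i$-twin of $0$. All cells are nonempty, so we may choose affine coordinates $(x,y)\in\K^m\times\K^{n-m}$ in which $\lambda_i=x_i$. The restriction of $f_i$ to $C_a$ is then $f_i(a,\cdot)$. By \eqref{eq:T1} and the definition of $\calL_{\lambda_i}$,
\begin{equation}\label{eq:close}
\dist\bigl(f_i(a,\cdot),g(a,\cdot)\bigr)\le\rho+2\eta<\de(d)\qquad\text{for all $i$ and $a$.}
\end{equation}
Since $f_i$ vanishes on $x_i=0$, Fact~\ref{fact:drop} shows that $f_i(a,\cdot)$ has degree at most $d-1$. So on any one cell, $f_1,\dots,f_m$ have at most $L$ different restrictions.

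Apply this to the $q$ diagonal cells $C_{(t,\dots,t)}$, $t\in\K$. On their union, the $f_i$ have at most $L^q$ different restrictions. Since $m=qL^q$, some $q$ of the $f_i$ coincide on all the diagonal cells. Renumber so that these are $f_1,\dots,f_q$. For distinct $i,j\in[q]$ and any $t\in\K$, \eqref{eq:T3} gives
\[
\dist_{x_i=x_j=t}(f_i,f_j)\le\eta<\de(d).
\]
By Fact~\ref{fact:dist} this distance is zero. Thus $f_i=f_j$ wherever $x_i=x_j$, and Lemma~\ref{lem:glue} gives a polynomial $F$ of degree at most $d$ with
\[
F(x_i,x,y)=f_i(x,y)\qquad\text{for all }i\in[q].
\]

As $f_1\ne0$, there is $a_1\in\K$ such that $f_1$ is not identically zero on $x_1=a_1$. Extend it to a point $a\in\K^m$ with $\{a_1,\dots,a_q\}=\K$. By \eqref{eq:T2} and Fact~\ref{fact:dist},
\begin{equation}\label{eq:nonzero}
\dist\bigl(f_1(a,\cdot),0\bigr)\ge\de(d)-\eta>0.
\end{equation}
Let $G(t,y)=F(t,a,y)$. Its $q$ slices are $G(a_i,\cdot)=f_i(a,\cdot)$ for $i\in[q]$, and by \eqref{eq:close} each is at distance less than $\de(d)$ from $g(a,\cdot)$. By Lemma~\ref{lem:sz}, the slices are all equal. But $a_j=0$ for some $j\in[q]$, and $f_j$ vanishes on $x_j=0$. Hence $f_1(a,\cdot)=f_j(a,\cdot)=0$, which contradicts \eqref{eq:nonzero}.
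\end{proof}

By independence, the probability that $0$ has a $\lambda_i$-twin for every $i$ is $\alpha^m$. The two claims give $\alpha^m\le(4q^2)^m\eta$, as required.
\end{proof}

\section{List decoding of RM codes}

\noindent\textbf{Theorem~\ref{thm:main} (Restated).} For every $d\ge0$ and $\eps>0$, the list size $\ell(n,d,\de(d)-\eps)$ is bounded by a constant that depends only on $q$, $d$ and $\eps$.

\begin{proof}
We use induction on $d$. For $d=0$ there are only $q$ codewords. Let $d\ge1$ and write $\de=\de(d)$. We may assume $\eps\le\de$, since otherwise the list is empty. Because $\de<\de(d-1)$, the induction hypothesis provides an integer $L=L(q,d)$ as in Lemma~\ref{lem:twins}. Put $m=qL^q$ and $\beta_n=6q^2\eta_n^{1/m}$, where $\eta_n=q^{-n/3}$ as before.

We first show that for $n\ge1$ and $0\le\rho<\de-2\eta_n$,
\begin{equation}\label{eq:step}
(1-\beta_n)\,\ell(n,d,\rho)\le\ell(n-1,d,\rho+\eta_n).
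\end{equation}
Fix a received word $g$ that attains $\ell(n,d,\rho)$. For any $\lambda$, consider the members of $\calL_\lambda$ that have no $\lambda$-twin. Their restrictions to the hyperplane $\lambda=0$ are distinct and lie within $\rho+\eta_n$ of the restriction of $g$. So there are at most $\ell(n-1,d,\rho+\eta_n)$ such members. On the other hand, by \eqref{eq:stay} and Lemma~\ref{lem:twins}, each codeword within $\rho$ of $g$ is such a member with probability at least $1-2q^2\eta_n-4q^2\eta_n^{1/m}\ge1-\beta_n$. Taking expectations over $\lambda$ proves \eqref{eq:step}.

Both $\eta_j$ and $\beta_j$ decay geometrically. Let $k=k(q,d,\eps)$ be the least nonnegative integer with
\[
\sum_{j>k}\eta_j<\frac\eps2\qquad\text{and}\qquad\sum_{j>k}\beta_j\le\frac12.
\]
If $n>k$, apply \eqref{eq:step} in dimensions $j=n,n-1,\dots,k+1$, with the radii $\rho_j=\de-\eps+\sum_{i=j+1}^n\eta_i$. The choice of $k$ ensures that $\rho_j+2\eta_j<\de$ at every step and that $\prod_{j>k}(1-\beta_j)\ge\frac12$. We obtain
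\begin{equation}\label{eq:final}
\ell(n,d,\de-\eps)\le2\,\ell(\min(n,k),d,\de),
\end{equation}
and this is trivially true for $n\le k$ as well. There are only $q^{q^k}$ functions $\K^k\to\K$, so the right side is at most $2q^{q^k}$.
\end{proof}

For the polynomial bound, it is enough to estimate the right side of \eqref{eq:final} more carefully.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Keep the notation above, with $d\ge1$. Let $\sigma$ be the average of $\de(d)$ and $\de(d-1)$, and let $M=\sup_n\ell(n,d-1,\sigma)$. This is finite by Theorem~\ref{thm:main}, and it depends only on $q$ and $d$. Suppose that $n\ge1$ and $0\le\rho\le\sigma-\eta_n$. If $f,f'\in\calL_\lambda$ agree on $\lambda=0$, then on each hyperplane $\lambda=t$ the difference $f'-f$ has degree at most $d-1$, by Fact~\ref{fact:drop}, and lies within $\sigma$ of $g-f$. So restriction to $\lambda=0$ is at most $M^q$-to-one on $\calL_\lambda$. Taking the expectation of $|\calL_\lambda|$ and using \eqref{eq:stay}, we get
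\[
(1-2q^2\eta_n)\,\ell(n,d,\rho)\le M^q\,\ell(n-1,d,\rho+\eta_n).
\]
Choose $k_0=k_0(q,d)$ with $\sum_{j>k_0}\eta_j\le\min\{\sigma-\de,\,1/(4q^2)\}$. Starting from radius $\de$ and iterating down to dimension $k_0$ gives
\[
\ell(n,d,\de)\le2q^{q^{k_0}}M^{qn},
\]
which is also trivially true for $n\le k_0$. Finally, $k\le3\log_q(1/\eps)+O_{q,d}(1)$, so \eqref{eq:final} yields
\[
\ell(n,d,\de-\eps)\le4q^{q^{k_0}}M^{qk}=O_{q,d}\bigl(\eps^{-3q\log_qM}\bigr).\qedhere
\]
\end{proof}

\end{document}
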